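\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\ehr}{\operatorname{ehr}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\ii}{\mathrm{i}}

\title[Consecutive coordinate polytopes and stable hypersimplices]
{Ehrhart positivity for consecutive coordinate polytopes and stable hypersimplices}
\author{Claude}
\date{Autonomous unpublished manuscript}

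\begin{document}

\begin{abstract}
Stanley's consecutive coordinate polytope consists of the nonnegative vectors in
which any $k$ consecutive entries have sum at most one. It is known to be Ehrhart
positive for $k\le 2$. We prove that for every $k\ge 8$ it has an exponentially
large negative Ehrhart coefficient in infinitely many dimensions. In contrast, we
prove that its slices of integer coordinate sum are always Ehrhart positive, and
so are their cyclic analogues, the stable hypersimplices of Braun and Solus. The
positive results follow from a theorem on periodic plane partitions, which also
covers cylindric Gelfand--Tsetlin polytopes.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

For a lattice polytope $P$, the number of lattice points in the dilate $tP$ is a
polynomial $\ehr(P,t)$ of degree $\dim P$. The polytope is called \emph{Ehrhart
positive} if this polynomial has no negative coefficient. No general criterion for
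this property is known, and it is usually decided one family at a time; see the
survey \cite{liu}.

There has been much recent progress for alcoved polytopes \cite{lam-postnikov},
which are defined by bounds on sums of consecutive coordinates. Ehrhart positivity
holds for hypersimplices \cite{ferroni}, for order polytopes of skew shapes and
circular fences \cite{fmp-skew}, for skew Gelfand--Tsetlin polytopes
\cite{jochemko-menon}, for lattice path matroids \cite{fmp-lpm}, and for
polypositroids \cite{li-shao}. It fails for some order polytopes. In the standard
counterexample, due to Stanley, one coordinate is compared with twenty others;
see \cite{liu-tsuchiya}.

This paper concerns one of the simplest families of alcoved polytopes. For
$n\ge k\ge 1$, the \emph{consecutive coordinate polytope} is
\[
\cC_{n,k}=\{x\in\R_{\ge0}^n : x_i+x_{i+1}+\dots+x_{i+k-1}\le 1
\text{ for } 1\le i\le n-k+1\}.
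\]
Stanley asked for its volume in \cite[Exercise~4.56(d)]{ec1}. Ayyer,
Josuat-Verg\`es and Ramassamy \cite{ajr} expressed the volume and the
$h^*$-polynomial in terms of cyclic orders, and Gonz\'alez D'Le\'on, Hanusa,
Morales and Yip \cite{ghmy} realized $\cC_{n,k}$ as a flow polytope. For $k=1$ it
is a cube. For $k=2$ it is the chain polytope of the zigzag poset, so it is
Ehrhart positive by a theorem of Ferroni, Morales and Panova \cite{fmp-skew}.

Reading the same inequalities cyclically and fixing the sum of all coordinates
gives the \emph{stable hypersimplices} of Braun and Solus \cite{braun-solus}. For
$k=1$ these are the usual hypersimplices. To our knowledge the following question
was open for both families.

\begin{question}\label{q:main}
Are consecutive coordinate polytopes Ehrhart positive? Are stable hypersimplices?
\end{question}

The two answers turn out to be different. Our first main result is negative.

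\begin{theorem}\label{thm:negative}
Let $k\ge 8$. If $n$ is sufficiently large and $(n-1)(k+2)/k$ is not an odd
integer, then $\cC_{n,k}$ is not Ehrhart positive. More precisely, one of its
Ehrhart coefficients is at most $-(2\sin\frac{\pi}{k})^{-n+o(n)}$.
\end{theorem}

The arithmetic condition excludes at most two residues of $n$ modulo $k$, and
none when $k\equiv 2\pmod 4$. For instance, $\cC_{n,10}$ fails to be Ehrhart
positive for all large $n$. Thus positivity can fail for a
translation-invariant system of inequalities of bounded range. We do not decide
the individual widths $3\le k\le 7$.

Our second main result concerns the polytopes of periodic plane partitions
introduced in Definition~\ref{def:ppp}.

\begin{theorem}\label{thm:positive}
If $P$ is a polytope of periodic plane partitions, then the coefficients of
$1,t,\dots,t^{\dim P}$ in $\ehr(P,t)$ are positive. In particular, this holds for
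every stable hypersimplex, and for every nonempty slice
$\cC_{n,k}\cap\{x_1+\dots+x_n=r\}$ with $r\in\Z$.
\end{theorem}

This class contains the base polytopes of lattice path matroids and the order
polytopes of skew shapes. It also contains the cylindric Gelfand--Tsetlin
polytopes, which gives a cylindric version of the positivity theorem of Jochemko
and Menon \cite{jochemko-menon} (Corollary~\ref{cor:cylindric}).

To prove Theorem~\ref{thm:negative} we count the lattice points of each slice by
a sum of determinants. Adding up the slices brings in Bernoulli numbers, as in
Stanley's example, and we show that their contributions do not cancel. To prove
Theorem~\ref{thm:positive} we write the Ehrhart polynomial as a sum of order
polynomials. For lattice path matroids such a formula is due to Ferroni, Morales
and Panova \cite{fmp-lpm}, and the version indexed by lattice points is due to
Kahane \cite{kahane}.

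\section{Background}

\subsection{Partial sums and stable hypersimplices}

Integer bounds on coordinates and on differences of two coordinates form a
totally unimodular system, so a polytope defined by them is a lattice polytope.
This applies to $\cC_{n,k}$. Indeed, put $y_m=x_1+\dots+x_m$, with $y_m=0$ for
$m\le 0$ and $y_m=y_n$ for $m\ge n$. Then $x\in t\,\cC_{n,k}$ if and only if
\begin{equation}\label{eq:partial}
y_{m-1}\le y_m\le y_{m-k}+t\qquad\text{for all }m\in\Z .
\end{equation}

Let $k,r\ge1$ and $kr\le n$. A subset of $\Z/n\Z$ is \emph{$k$-stable} if any $k$
consecutive residues include at most one of its elements. The \emph{stable
hypersimplex} $\Delta^{(k)}_{r,n}\subseteq\R^n$ is the convex hull of the
indicator vectors of the $k$-stable subsets of size $r$.

\subsection{Skew shapes and cylindric shapes}

We order $\Z^2$ coordinatewise and say that the cell $(i,j)$ lies in row $i$ and
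column $j$. A set $S\subseteq \Z^2$ is \emph{convex} if $z\le z'\le z''$ and
$z,z''\in S$ imply $z'\in S$. A \emph{skew shape} is a finite convex set.

Fix $a,b\ge1$. A \emph{cylindric shape} of period $(a,-b)$ is a convex set that is
a union of finitely many orbits of $\Z(a,-b)$; compare
\cite{gessel-krattenthaler}. We write $|S|$ for the number of these orbits. Cells
in one orbit are incomparable, so the orbits form a finite poset. Its order
polynomial $\Omega(S;t)$ counts the invariant order-preserving maps
$S\to\{0,\dots,t-1\}$. It has degree $|S|$ and a positive leading coefficient.

When $a$ and $b$ are large, the translates of a skew shape by $\Z(a,-b)$ form a
cylindric shape with the same order polynomial. We therefore treat skew shapes
as special cylindric shapes.

\subsection{Periodic plane partitions}

Let $\Gamma$ be a subgroup of $\Z^2$. Let $\phi\colon\Gamma\to\Z$ be a
homomorphism such that $\phi(\gamma)>0$ for every nonzero $\gamma\in\Gamma$ with
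$\gamma\ge(0,0)$.

\begin{definition}\label{def:ppp}
A \emph{periodic plane partition} is an order-preserving map $f\colon\Z^2\to\R$
such that $f(z+\gamma)=f(z)+\phi(\gamma)$ for all $z\in\Z^2$ and
$\gamma\in\Gamma$. Let $\alpha\le\beta$ be integer-valued periodic plane
partitions that agree outside finitely many $\Gamma$-orbits. The \emph{polytope of
periodic plane partitions} $\cP[\alpha,\beta]$ is the set of all periodic plane
partitions $f$ with $\alpha\le f\le\beta$.
\end{definition}

As coordinates we use the value of $f$ at one cell of each orbit on which
$\alpha<\beta$. By total unimodularity, $\cP[\alpha,\beta]$ is a lattice polytope.
In applications it arises as follows.

\begin{lemma}\label{lem:prescribed}
Let $X\subseteq\Z^2$ be a union of all but finitely many $\Gamma$-orbits. Let $Q$
be the set of periodic plane partitions taking prescribed integer values on $X$.
If $Q$ is nonempty and bounded, then $Q=\cP[\alpha,\beta]$ for some $\alpha,\beta$.
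\end{lemma}

\begin{proof}
The pointwise infimum $\alpha$ and supremum $\beta$ of $Q$ belong to $Q$. So do
$\lfloor\alpha\rfloor$ and $\lceil\beta\rceil$, and hence $\alpha$ and $\beta$
are integer-valued. A function between them takes the prescribed values on $X$.
\end{proof}

\section{The Ehrhart polynomial of a consecutive coordinate polytope}

In this section we prove Theorem~\ref{thm:negative}. We fix $k\ge2$ and put
\[
K=k-1,\qquad T=t+1,\qquad M=n+K,\qquad E_n(t)=\ehr(\cC_{n,k},t).
\]
The plan is to show that $|E_n'(-1)|$ is too large for a polynomial with
nonnegative coefficients and with the known value $E_n(1)$.

\subsection{Slices and determinants}

For integers $a$ and $b$ define
\[
\langle a,b\rangle=\frac1{2\pi\ii}\oint_{|\xi|=2}\xi^{a-1}(\xi-1)^b\,d\xi .
\]
Expanding at infinity, taking the residue at $\xi=1$, and comparing integrands
give, respectively:
\begin{enumerate}
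\item[(i)] $\langle a,b\rangle=0$ if $a+b<0$, and $\langle a,b\rangle=1$ if $a+b=0$.
\item[(ii)] If $a\ge1$, then $\langle a,b\rangle$ is the constant term of
$(1+\zeta)^{a-1}\zeta^{b+1}$. In particular it vanishes if $a\ge1$ and $b\ge0$.
\item[(iii)] $\langle a,b\rangle=\langle a+1,b-1\rangle-\langle a,b-1\rangle$.
\end{enumerate}

Fix integers $t,s\ge0$. A \emph{state} is an integer vector $y=(y_1,\dots,y_k)$
with $y_1\le\dots\le y_k\le y_1+t$. A \emph{move} replaces the state
$(y_0,\dots,y_{k-1})$ by a state $(y_1,\dots,y_k)$ with $y_{k-1}\le y_k\le y_0+t$.
Let $g_m(y)$ be the number of ways to go from $y$ to $(s,\dots,s)$ in $m$ moves.
The next formula is modelled on the determinants for cylindric partitions
\cite{gessel-krattenthaler} and for the exclusion process \cite{schutz,priezzhev}.
We write $|\mathbf r|=r_1+\dots+r_k$.

\begin{lemma}\label{lem:det}
For every state $y$ and every $m\ge0$,
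\[
g_m(y)=(-1)^{Km}\sum_{\mathbf r\in\Z^k,\ |\mathbf r|=m}
\det\Big(\big\langle\, y_j-s+r_iT,\ \ j-i-m+r_iK\,\big\rangle\Big)_{i,j=1}^k .
\]
\end{lemma}

\begin{proof}
By (i), row $i$ vanishes when $r_i$ is very negative, so the sum is finite. We
use induction on $m$.

Let $m=0$. A row with $r_i\ge1$ vanishes unless $y_1\le s-T$, by (ii). A row with
$r_i\le-1$ vanishes unless $y_k\ge s+T$, by (i). Since $y_k-y_1\le t$, only
$\mathbf r=0$ contributes. In that term the last column vanishes if $y_k>s$, and
the first column vanishes if $y_1<s$. Otherwise $y=(s,\dots,s)$ and the matrix is
unitriangular, as required.

For the inductive step we use
$g_{m+1}(y_0,\dots,y_{k-1})=\sum_{y_k=y_{k-1}}^{y_0+t}g_m(y_1,\dots,y_k)$. Only
the last column depends on $y_k$. By (iii), the sum of its $i$-th entries is
\[
\big\langle y_0-s+(r_i+1)T,\ 1-i-(m+1)+(r_i+1)K\big\rangle
-\big\langle y_{k-1}-s+r_iT,\ (k-1)-i-m+r_iK\big\rangle .
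\]
The subtracted vector is column $k-1$, so it may be dropped. Move the remaining
column to the front, which contributes the sign $(-1)^K$. We obtain the matrix of
the statement for $m+1$ and $(y_0,\dots,y_{k-1})$, except that $r_i$ is replaced
by $r_i+1$ in the first column. Expand along that column, and in the $i$-th term
rename $r_i+1$ as $r_i$. This turns the sum over $|\mathbf r|=m$ into the desired
sum over $|\mathbf r|=m+1$.
\end{proof}

\subsection{From determinants to Bernoulli numbers}

Let $\zeta=(\zeta_1,\dots,\zeta_k)$, and consider the symmetric power series
\[
\theta=\sum_{i=1}^k\log(1+\zeta_i),\qquad \Psi(\zeta)=\frac{\theta}{e^\theta-1}.
\]
We write $\Psi_d$ for the homogeneous part of $\Psi$ of degree $d$, and $h_j$ for
the complete homogeneous symmetric polynomial. Put
$\zeta^K=(\zeta_1^K,\dots,\zeta_k^K)$ and $V(\zeta)=\prod_{i<j}(\zeta_i-\zeta_j)$.
Let $\mathbb T$ be the torus $\{\zeta:|\zeta_i|=1,\ \zeta_1\cdots\zeta_k=1\}$ with
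its Haar probability measure.

\begin{proposition}\label{prop:derivative}
Let $n>K^2$, and let $J$ be the set of integers $0\le j\le M-k$ with
$j\equiv M\pmod k$. Then
\begin{equation}\label{eq:integral}
E_n'(-1)=\frac{(-1)^{KM}}{k!}\sum_{j\in J}\int_{\mathbb T}
\Psi_{n-1}(\zeta)\,h_j(\zeta^K)\,|V(\zeta)|^2\,d\zeta .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:partial}, the number of lattice points of $t\,\cC_{n,k}$ with
coordinate sum $s$ is $g_M(0,\dots,0)$. Consider the term indexed by $\mathbf r$
in Lemma~\ref{lem:det}, and let $\rho(\mathbf r)=\min_i r_i\le M/k$.

Suppose that $s\ge\rho(\mathbf r)T$. In a row where the minimum is attained, each
entry $\langle a,b\rangle$ has $a\le0$ and $b\le K-M/k<0$. So the term vanishes
by (i). If instead $0\le s<\rho(\mathbf r)T$, then (ii) applies to every entry.
Since $\det(\zeta_i^{\,j-i})=\prod_{i<j}(1-\zeta_i/\zeta_j)$, the determinant is
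then the constant term
\[
\CT\ e^{-(s+1)\theta}\prod_{i}(1+\zeta_i)^{r_iT}\zeta_i^{r_iK-M+1}
\prod_{i<j}(1-\zeta_i/\zeta_j).
\]
Summing over $s$ gives
\[
E_n(t)=(-1)^{KM}\sum_{\substack{\mathbf r\in\Z_{\ge1}^k\\|\mathbf r|=M}}
\CT\ \frac{1-e^{-\rho(\mathbf r)T\theta}}{e^\theta-1}
\prod_{i}(1+\zeta_i)^{r_iT}\zeta_i^{r_iK-M+1}\prod_{i<j}(1-\zeta_i/\zeta_j).
\]
Both sides are polynomials in $T$, so the identity holds for all $T$. At $T=0$
the fraction vanishes, and its derivative is $\rho(\mathbf r)\Psi$. Moreover,
\[
\sum_{\mathbf r}\rho(\mathbf r)\prod_i\zeta_i^{r_iK}
=\sum_{1\le\rho\le M/k}(\zeta_1\cdots\zeta_k)^{K\rho}\,h_{M-k\rho}(\zeta^K).
\]
The monomials $\prod_i\zeta_i^{r_iK-M+1}$ have degree $1-n$, so only $\Psi_{n-1}$
contributes to the constant term. Finally, for a symmetric Laurent polynomial $f$
that is homogeneous of degree zero, symmetrization gives
$\CT f\prod_{i<j}(1-\zeta_i/\zeta_j)=\frac1{k!}\int_{\mathbb T}f\,|V|^2$.
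\end{proof}

\begin{example}
Let $k=3$ and $n=5$, so that $J=\{1,4\}$. Expand $\Psi=\sum_\nu\psi_\nu s_\nu$ in
Schur polynomials. Then \eqref{eq:integral} reads
\[
E_5'(-1)=\psi_{22}-\psi_{211}+\psi_4=-\tfrac1{60}-\tfrac1{10}+\tfrac15=\tfrac1{12}.
\]
This agrees with $E_5(t)=\binom{t+5}5+3\binom{t+4}5+\binom{t+3}5$.
\end{example}

\subsection{The dominant poles}

From now on $k\ge7$. Put
\[
\omega=e^{2\pi\ii/k},\qquad \varrho=2\sin(\pi/k)<1,\qquad
z_*=\omega-1=\ii\varrho\, e^{\pi\ii/k}.
\]
As in the analysis of multivariate generating functions at smooth points
\cite{pemantle-wilson}, we first locate the singularities of $\Psi$ nearest to
the origin.

\begin{lemma}\label{lem:poles}
The function $\Psi$ is holomorphic at every point of the closed polydisc
$|\zeta_i|\le\varrho$ other than $(z_*,\dots,z_*)$ and $(\bar z_*,\dots,\bar z_*)$.
\end{lemma}

\begin{proof}
The map $w(z)=\log(1+z)$ is injective on the unit disc, where
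$1+zw''/w'=1/(1+z)$ has positive real part. Hence the image $R$ of the disc
$|z|\le\varrho$ is strictly convex. It has $0$ in its interior and $\pm2\pi\ii/k$
on its boundary. At a singularity of $\Psi$ we have
$\theta\in2\pi\ii\Z\setminus\{0\}$. Since $\theta/k$ is the average of the points
$w(\zeta_i)\in R$, it must equal $\pm2\pi\ii/k$. By strict convexity, all the
$w(\zeta_i)$ then equal this value.
\end{proof}

\begin{theorem}\label{thm:asymptotic}
For each $k\ge7$ there is a real constant $C_k\ne0$ such that, as $n\to\infty$,
\[
E_n'(-1)=(-1)^{(k-1)n}\,n^{\frac12-\binom k2}\,\varrho^{-n}
\left(C_k\cos\frac{(n-1)(k+2)\pi}{2k}+o(1)\right).
\]
\end{theorem}

\begin{proof}
Put $d=n-1$ and $N=\binom k2$. For $\zeta\in\mathbb T$, the number
$\Psi_d(\zeta)$ is the coefficient of $z^d$ in $\Psi(z\zeta)$. We have $|J|\le M$
and $|h_j(\zeta^K)|\le M^K$. So a uniform error $O(\varrho_1^{-d})$ in $\Psi_d$,
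with $\varrho_1>\varrho$, is negligible in \eqref{eq:integral}.

\smallskip
\emph{Step 1: localization.} By Lemma~\ref{lem:poles} and compactness, $\Psi_d$
is negligible outside any fixed neighbourhood of the $k$ points
$\omega^l(1,\dots,1)$. The integrands in \eqref{eq:integral} are invariant under
$\zeta\mapsto\omega\zeta$, so these points contribute equally. Near $(1,\dots,1)$
write $\zeta_i=e^{\ii u_i}$, where $u$ lies in
$H=\{u\in\R^k:u_1+\dots+u_k=0\}$.

For small $u$, the function $z\mapsto\Psi(z\zeta)$ has exactly two poles
$z_\pm(u)$ in a fixed disc of radius $\varrho_1$ slightly larger than $\varrho$.
They are simple and are given by $\theta=\pm2\pi\ii$. Therefore
\[
\Psi_d(\zeta)=A_+(u)\,z_+(u)^{-d}+A_-(u)\,z_-(u)^{-d}+O(\varrho_1^{-d}),
\]
where $A_\pm$ and $z_\pm$ are analytic and symmetric in $u$. At $u=0$ we have
$z_+=z_*$, and the residue there is $2\pi\ii\omega/k$. Hence
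\begin{equation}\label{eq:A0}
A_+(0)=-\frac{2\pi\ii\,\omega}{k z_*}=-\frac{2\pi}{k\varrho}\,e^{\pi\ii/k}.
\end{equation}
Write $z_+(u)=z_*e^{\eta(u)}$. Expanding $\sum_i\log(1+z_+e^{\ii u_i})=2\pi\ii$
to second order gives
\[
\eta(u)=\frac\kappa2\,|u|^2+O(|u|^3),\qquad\text{where }
\kappa=\frac{1}{k(1+z_*)}=\frac{\bar\omega}{k}.
\]
Note that $\operatorname{Re}\kappa>0$. Choose a smooth radial cutoff $\chi$ on $H$
that equals $1$ near $0$ and has small support, on which
$\operatorname{Re}\eta(u)\ge c|u|^2$ for some $c>0$. Since $\Psi$ has real
coefficients, the substitution $u\mapsto-u$ shows that the two poles give complex
conjugate contributions.

\smallskip
\emph{Step 2: a Fourier transform.} Let $\delta=(K,\dots,1,0)$ and
$e_1=(1,0,\dots,0)$. The bialternant formula for $h_j$ gives
\[
h_j(\zeta^K)\,|V(\zeta)|^2=B(u)\,V(u)\sum_{\sigma\in\mathfrak S_k}
\operatorname{sgn}(\sigma)\,e^{\ii K\sigma(\delta+je_1)\cdot u},\qquad
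B(u)=\frac{|V(\zeta)|^2}{V(\zeta^K)V(u)} .
\]
The function $B$ is symmetric and analytic near $0$, with $B(0)=(\ii K)^{-N}$. By
antisymmetry, all $k!$ terms have the same integral. We substitute $u=x/\sqrt d$
and put
\[
F_d(x)=(\chi A_+B)(x/\sqrt d)\;V(x)\,e^{-d\,\eta(x/\sqrt d)},\qquad
\widehat F_d(v)=\int_HF_d(x)\,e^{\ii v\cdot x}\,dx .
\]
Let $v_j$ be the orthogonal projection of $K(\delta+je_1)/\sqrt d$ onto $H$. Up to
a negligible error, $(-1)^{KM}E_n'(-1)$ is a positive constant times the real
part of
\begin{equation}\label{eq:main-term}
z_*^{-d}\,d^{-(N+K)/2}\sum_{j\in J}\widehat F_d(v_j).
\end{equation}

Let $F(x)=A_+(0)B(0)V(x)e^{-\kappa|x|^2/2}$. Each partial derivative of $F_d$
converges locally uniformly to that of $F$. It is also bounded by a polynomial in
$|x|$ times $e^{-c|x|^2}$, uniformly in $d$. Hence $F_d\to F$, and therefore
$\widehat F_d\to\widehat F$, in the Schwartz space of $H$.

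These functions are antisymmetric, so they vanish on the hyperplanes defined by
the factors of $V$. Division by a linear form maps the Schwartz functions that
vanish on its kernel continuously into the Schwartz space. Thus
$\widehat F_d=VG_d$ and $\widehat F=VG$, with $G_d\to G$ in the Schwartz space.
Since $V$ is harmonic,
\[
\int_HV(x)\,e^{-\kappa|x|^2/2+\ii v\cdot x}\,dx
=(2\pi/\kappa)^{K/2}\,V(\ii v/\kappa)\,e^{-|v|^2/(2\kappa)},
\]
where powers of $\kappa$ take their principal values. So $G(v)$ is a positive
multiple of $A_+(0)\,\kappa^{-N-K/2}e^{-|v|^2/(2\kappa)}$.

\smallskip
\emph{Step 3: the sum over $j$.} We have
$V(v_j)=(K/\sqrt d)^N\,V(\delta)\binom{j+K}{K}$. The set $J/\sqrt d$ is an
arithmetic progression of step $k/\sqrt d$ whose ends tend to $0$ and $\infty$.
Let $\bar e_1$ be the projection of $e_1$ onto $H$. The functions $G_d$ decay
rapidly, uniformly in $d$, so dominated convergence gives
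\[
d^{-k/2}\sum_{j\in J}\binom{j+K}{K}G_d(v_j)\ \longrightarrow\
\frac1{k!}\int_0^\infty w^K\,G(Kw\bar e_1)\,dw .
\]
For $c'>0$, the integral $\int_0^\infty w^Ke^{-c'w^2/\kappa}\,dw$ is a positive
multiple of $\kappa^{k/2}$. So the limit is a positive multiple of
$A_+(0)\,\kappa^{1/2-N}$. This number is real and nonzero, by \eqref{eq:A0} and
because $\omega^N=\pm1$. Hence \eqref{eq:main-term} equals
$z_*^{-d}d^{1/2-N}(C+o(1))$ for some real $C\neq0$. The theorem follows, since
$\arg z_*=(k+2)\pi/(2k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:negative}]
The cosine in Theorem~\ref{thm:asymptotic} takes finitely many values, and it
vanishes exactly when $(n-1)(k+2)/k$ is an odd integer. For the other $n$ we get
$|E_n'(-1)|=\varrho^{-n+o(n)}$. Writing $E_n(t)=\sum_{i=0}^nc_it^i$, we conclude
that
\[
\sum_i|c_i|\ge\frac{|E_n'(-1)|}{n}=\varrho^{-n+o(n)} .
\]
On the other hand, $\sum_ic_i=E_n(1)$ counts the subsets of $\{1,\dots,n\}$ whose
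elements differ pairwise by at least $k$. So $E_n(1)=E_{n-1}(1)+E_{n-k}(1)$ for
$n\ge2k$. For $k\ge8$ we have $(5/4)^{k-1}>4$, which gives $E_n(1)=O((5/4)^n)$.
We also have $\varrho<\pi/4<4/5$. Therefore the negative coefficients add up to at
most $-\varrho^{-n+o(n)}$, and there are at most $n$ of them.
\end{proof}

\section{The Ehrhart polynomial of a polytope of periodic plane partitions}

In this section we prove the first assertion of Theorem~\ref{thm:positive}. Its
special cases are treated in Section~\ref{sec:special}.

\subsection{Grouping lattice points into layers}

Let $v$ be a lattice point of $\cP[\alpha,\beta]$. For $c\in\Z$, define the
\emph{layer}
\[
S_c(v)=\{z\in\Z^2: v(z)=c<\beta(z)\}.
\]
It is convex, because $v$ and $\beta$ are order-preserving. Translation by
$\gamma\in\Gamma$ sends it to $S_{c+\phi(\gamma)}(v)$. Hence it is invariant under
$\ker\phi$ and consists of finitely many orbits of this group. By our assumption
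on $\phi$, the kernel is trivial or is generated by some $(a,-b)$ with $a,b\ge1$.
So every layer is a skew shape or a cylindric shape.

\begin{proposition}\label{prop:layers}
We have
\begin{equation}\label{eq:layers}
\ehr(\cP[\alpha,\beta],t)=\sum_{v}\ \prod_{c\in\Z/\phi(\Gamma)}\Omega(S_c(v);t),
\end{equation}
where $v$ runs over the lattice points of $\cP[\alpha,\beta]$. All but finitely
many factors equal $1$.
\end{proposition}

\begin{proof}
Let $t\ge1$. The lattice points of the $t$-th dilate are the integer-valued
functions $F$ with $F/t\in\cP[\alpha,\beta]$. For such an $F$, the function
$v=\lfloor F/t\rfloor$ is a lattice point of $\cP[\alpha,\beta]$. The remainder
$g=F-tv$ is $\Gamma$-invariant and has values in $\{0,\dots,t-1\}$.

Conversely, take $v$ and $g$ with these properties. Then $tv+g$ lies in the
dilate if and only if two conditions hold:
\begin{itemize}
\item $g(z)=0$ whenever $v(z)=\beta(z)$;
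\item $g(z)\le g(z')$ whenever $z\le z'$ and $v(z)=v(z')$.
\end{itemize}
If $v(z)=\beta(z)$, the second condition follows from the first. If
$v(z)<\beta(z)$, then $z$ and $z'$ belong to the same layer. Thus $g$ amounts to a
$\ker\phi$-invariant order-preserving map on $S_c(v)$, for one $c$ in each class
modulo $\phi(\Gamma)$.
\end{proof}

For lattice path matroids the layers are ribbons, and \eqref{eq:layers} becomes
the formula of \cite{fmp-lpm} in the form given in \cite{kahane}.

\subsection{Order polynomials of the layers}

For skew shapes and circular fences, the next statement is proved in
\cite{fmp-skew}. Stable hypersimplices require arbitrary cylindric shapes, a case
conjectured there, so we include a proof. It uses the column weight of Lam and
Pylyavskyy \cite{lam-pylyavskyy}. Related descriptions of the coefficients for
fences and skew shapes appear in \cite{kahane,huang,tilepe}.

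\begin{proposition}\label{prop:cylindric}
For every cylindric shape $S$, the polynomial $\Omega(S;t)$ has nonnegative
coefficients.
\end{proposition}

Fix the period $(a,-b)$. The rows and columns of a cylindric shape $S$ are finite
intervals. We use three statistics:
\begin{itemize}
\item $r(S)$ is the number of nonempty rows, counted modulo $a$;
\item $c(S)$ is the number of nonempty columns, counted modulo $b$;
\item $e(S)$ is the number of nonempty columns, counted modulo $b$, that share no
row with the next column.
\end{itemize}
Call $S$ \emph{closed} if it is nonempty and $e(S)=0$. Equivalently, any two
consecutive columns share a row. A closed shape has $r(S)=a$ and $c(S)=b$, and a
shape containing a closed shape is closed.

Functions from cylindric shapes to $\mathbb Q[p]$ form an associative algebra
under the product
\[
(f*g)(S)=\sum_If(I)\,g(S\setminus I),
\]
where $I$ runs over the invariant order ideals of $S$. The unit $\varepsilon$ is
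the indicator of the empty shape, and every $f$ with $f(\varnothing)=1$ is
invertible. Put $q=1-p$. Let $W$ be the indicator of the closed shapes, and define
\[
Z(S)=p^{c(S)},\qquad
Y(S)=\begin{cases}(-p)^{c(S)}q^{|S|-c(S)}&\text{if no row of $S$ has two cells},\\
0&\text{otherwise}.\end{cases}
\]
We write $Z'$ for the derivative of $Z$ with respect to $p$.

\begin{lemma}\label{lem:convolution}
Let $U(S)=p^{c(S)-1}q^{r(S)-1}$ if $e(S)=1$, and $U(S)=0$ otherwise. Then
\begin{equation}\label{eq:convolution}
Z*Y=\varepsilon+p^bq^a\,W,\qquad Z'*Y=U+bp^{b-1}q^a\,W .
\end{equation}
Moreover, $Z$ and $Z'$ commute.
\end{lemma}

\begin{proof}
We claim that
\[
\sum_Ix^{c(I)}\,Y(S\setminus I)=x^{c(S)-e(S)}(x-p)^{e(S)}q^{r(S)-e(S)} .
\]
If $Y(S\setminus I)\ne0$, then each cell of $S\setminus I$ is the last cell of its
row in $S$. By convexity, the cells of column $j$ that are last in their rows form
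a final segment of that column. Let $m_j$ be its length, so that
$\sum_{j\bmod b}m_j=r(S)$. The ideals that contribute are obtained by removing a
final segment of length at most $m_j$ from column $j$, independently for each $j$
modulo $b$.

The sum therefore factors over the nonempty columns. A column with more than
$m_j$ cells contributes $x(1-p-pq-\dots-pq^{m_j-1})=xq^{m_j}$. A column with
exactly $m_j$ cells contributes $(x-p)q^{m_j-1}$, and there are $e(S)$ such
columns. This proves the claim. Its value and its $x$-derivative at $x=p$ give
\eqref{eq:convolution}.

The rotation $S\mapsto-S$ reverses products and preserves $Z,Z',Y,U$ and $W$.
Hence $Y$ commutes with $Z$ and with $Z'$. It follows that $Z$ commutes with
$Z*Y$, and so with $W$. Since $W$ does not depend on $p$, the derivative $Z'$ also
commutes with $W$. Therefore $Z'$ commutes with $Z=(\varepsilon+p^bq^aW)*Y^{-1}$.
\end{proof}

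\begin{proof}[Proof of Proposition~\ref{prop:cylindric}]
Let $\tau=Z'*Z^{-1}$, so that $\tau(\varnothing)=0$. We first show by induction on
$|S|$ that $\tau(S)\ge0$ for $0<p<1$. By \eqref{eq:convolution},
\[
\tau+p^bq^a\,\tau*W=U+bp^{b-1}q^a\,W .
\]
If $S$ is not closed, then neither is any $S\setminus I$, so $\tau(S)=U(S)\ge0$.
If $S$ is closed, then
\[
\tau(S)=q^a\Big(bp^{b-1}-p^b\sum_{S\setminus I\text{ closed}}\tau(I)\Big)
=q^a\sum_{S\setminus I\text{ not closed}}\tau(I)\,p^{c(S\setminus I)},
\]
where the second equality is the identity $\tau*Z=Z'$ evaluated at $S$. The term
$I=S$ on the right equals $q^a\tau(S)$, and the other terms are nonnegative by
induction. Hence $(1-q^a)\tau(S)\ge0$.

Since $Z$ and $Z'$ commute, $(Z^{*t})'=t\,\tau*Z^{*t}$ for every positive integer
$t$. At $p=0$ we have $Z=\varepsilon$. So for $S\ne\varnothing$ and
$0\le p_0\le1$,
\[
Z^{*t}(S)\big|_{p=p_0}=t\sum_{I\ne\varnothing}\int_0^{p_0}\tau(I)\,Z^{*t}(S\setminus I)\,dp .
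\]
By induction on $|S|$, this is a polynomial in $t$ whose coefficients are
polynomials in $p_0$ that are nonnegative on $[0,1]$. At $p_0=1$ it counts chains
$\varnothing=I_0\subseteq\dots\subseteq I_t=S$ of invariant ideals, so it equals
$\Omega(S;t)$.
\end{proof}

\begin{proof}[Proof of the first assertion of Theorem~\ref{thm:positive}]
By Proposition~\ref{prop:cylindric}, every summand of \eqref{eq:layers} has
nonnegative coefficients. The degree of the summand of $v$ is the number of
$\Gamma$-orbits on which $v<\beta$. This number is largest for $v=\alpha$ and is
zero for $v=\beta$. It remains to see that every intermediate degree occurs.

If $v\neq\beta$, choose a maximal cell $z$ of a nonempty layer. Every $z'>z$ has
$v(z')>v(z)$, since otherwise $z'$ would lie in the same layer. So adding $1$ to
$v$ on the orbit of $z$ gives another lattice point, and this lowers the degree by
at most one. Repeating the operation leads from $\alpha$ to $\beta$.
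\end{proof}

\section{Refinements and special cases}\label{sec:special}

\subsection{Slices and stable hypersimplices}

We now complete the proof of Theorem~\ref{thm:positive}. To a sequence
$(y_m)_{m\in\Z}$ we associate the function
\[
f(i,j)=y_{j-ki}+i .
\]
This identifies sequences with the functions satisfying $f(i+1,j+k)=f(i,j)+1$.
The function $f$ is order-preserving exactly when \eqref{eq:partial} holds with
$t=1$.

For the slice $\cC_{n,k}\cap\{x_1+\dots+x_n=r\}$, take $\Gamma=\Z(1,k)$ and
$\phi(1,k)=1$. Prescribe $y_m=0$ for $m\le0$ and $y_m=r$ for $m\ge n$, and apply
Lemma~\ref{lem:prescribed}. For $k=1$, taking $\alpha$ and $\beta$ to be the
functions of two noncrossing lattice paths gives instead the base polytope of a
lattice path matroid.

For the stable hypersimplex, let $Q$ be the set of $x\in\R_{\ge0}^n$ with
coordinate sum $r$ in which any $k$ cyclically consecutive entries have sum at
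most $1$. Its lattice points are the indicator vectors of the $k$-stable sets of
size $r$. So $Q=\Delta^{(k)}_{r,n}$ as soon as $Q$ is a lattice polytope.

If $kr=n$, all $n$ window sums equal $1$. Then $x$ has period $k$, and $Q$ is a
unimodular simplex with Ehrhart polynomial $\binom{t+k-1}{k-1}$. If $kr<n$, extend
the partial sums by $y_{m+n}=y_m+r$. Let $\Gamma$ be generated by $(1,k)$ and
$(0,n)$, and put
\[
\phi(i,j)=\Big(1-\frac{kr}n\Big)\,i+\frac rn\,j .
\]
This form has positive coefficients and takes the values $1$ and $r$ on the
generators. Now $Q$ is the set of periodic plane partitions with $f(0,0)=0$, and
Lemma~\ref{lem:prescribed} applies. \qed

\begin{example}
The slice of $\cC_{5,2}$ with sum $2$ has six lattice points, with supports
$13$, $14$, $15$, $24$, $25$ and $35$. Their layers are the shapes $\varnothing$,
$(1)$, $(2)$, $(1,1)$, $(2,1)$ and $(2,2)$. By \eqref{eq:layers}, its Ehrhart
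polynomial is
\[
1+t+2\binom{t+1}2+\frac{t(t+1)(2t+1)}6+\frac{t(t+1)^2(t+2)}{12}
=\frac{(t+1)(t+2)^2(t+3)}{12}.
\]
\end{example}

\subsection{Cylindric Gelfand--Tsetlin polytopes}

Fix $N,L\ge1$. A \emph{profile} of type $(N,L)$ is a weakly decreasing integer
sequence $(\lambda_i)_{i\in\Z}$ with $\lambda_{i+N}=\lambda_i-L$. A
\emph{cylindric tableau} of shape $\lambda/\mu$ with entries at most $n$ is a
sequence of profiles $\mu=\lambda^0,\lambda^1,\dots,\lambda^n=\lambda$ of this type
such that $\lambda^l_i\le\lambda^{l+1}_i\le\lambda^l_{i-1}$ for all $i$ and $l$.
These tableaux are counted by a cylindric Schur function \cite{postnikov}
evaluated at $n$ ones.

\begin{corollary}\label{cor:cylindric}
Suppose that such a tableau exists. Then the number of cylindric tableaux of type
$(N,tL)$ and shape $t\lambda/t\mu$ with entries at most $n$ is a polynomial in $t$
with positive coefficients.
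\end{corollary}

\begin{proof}
Set $\lambda^l=\mu$ for $l\le0$ and $\lambda^l=\lambda$ for $l\ge n$, and put
$f(i,j)=\lambda^{j-i}_{-i}$. The interlacing inequalities say that $f$ is
order-preserving, and $f(i+N,j+N)=f(i,j)+L$. Apply Lemma~\ref{lem:prescribed} and
Theorem~\ref{thm:positive} with $\Gamma=\Z(N,N)$.
\end{proof}

\subsection{Comparing coefficients}

We write $\preceq$ for coefficientwise inequality. For lattice path matroids the
next result appears in \cite{fmp-lpm}, and we follow the argument given there.

\begin{theorem}
If $\cP[\alpha',\beta']\subseteq\c P[\alpha,\beta]$, with the same $\Gamma$ and
$\phi$, then
\[
\ehr(\cP[\alpha',\beta'],t)\preceq\ehr(\cP[\alpha,\beta],t).
\]
\end{theorem}

\begin{proof}
The layers of $v$ do not depend on $\alpha$. So replacing $\alpha$ by $\alpha'$
only deletes summands from \eqref{eq:layers}, and these have nonnegative
coefficients. The involution $f(z)\mapsto-f(-z)$ exchanges the roles of the lower
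and upper bounds. It therefore gives the same conclusion when $\beta$ is then
replaced by $\beta'$.
\end{proof}

\subsection{The remaining widths}

For $k=7$, Theorem~\ref{thm:asymptotic} shows that $|E_n'(-1)|$ still grows
exponentially along a subsequence, but more slowly than $E_n(1)$. So our
comparison gives no contradiction. For $k\le6$ we have $2\sin(\pi/k)\ge1$, and the
poles responsible for the growth no longer lie in the open unit polydisc. This
suggests where the threshold might be.

\begin{question}
Is $\cC_{n,k}$ Ehrhart positive for all $n$ if and only if $k\le6$?
\end{question}

\end{document}
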